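\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\bd}{{\bm\delta}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bv}{{\bm v}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oU}{\overline{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\mathrm{se}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\avg}{avg}
\allowdisplaybreaks

\title{\bf Sharp Identification and Optimal Inference for\\ Dynamic Causal Effects of Unstructured Data}
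\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generative models are increasingly used to estimate the causal effects of features of text and video. \citet{NI} state that a learned deconfounder identifies the effect of a dynamic stochastic intervention, and that their estimator is asymptotically normal when all nuisance errors are $o(N^{-1/4})$. We give counterexamples to both statements and replace each with a sharp theorem. For continuous designs, we determine the closure of the identified set: for texts of a given length, the effect curve is identified exactly when the mean outcome depends on the treatment features alone. We then restore the Gaussian limit by editing $n$ randomly chosen texts, without collecting further outcomes. The limit holds uniformly over all incremental parameters, including zero and infinity. Under the original rate conditions, $n=\sqrt N$ suffices. With weight error $a$, regression error $b$, and treatment leakage $\lambda$, the minimax risk is of order $N^{-1/2}+ab+\min\{a,\lambda/\sqrt{n+1}\}$. Our condition on the number of edits is therefore necessary as well as sufficient.
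\end{abstract}

\section{Introduction}

Experiments in which respondents read a randomly assigned text or watch a randomly assigned video are common in the social sciences. Randomization reveals the effect of the object as a whole. Investigators often want the effect of one feature, such as an argument placed in a particular sentence, with the other features held fixed. Those other features are seldom coded and have to be learned.

\citet{NI} address this problem for sequences of $T$ segments by extending the GenAI-Powered Inference (GPI) method of \citet{IN}. They compress a generative model's representation of each segment into a \emph{deconfounder} that predicts the outcome, and they adjust for it. Their Theorem~1 states that any deconfounder with overlap identifies the mean outcome $\Psi(\bd)$ when the odds of treatment in segment $s$ are multiplied by $\delta_s$. Their main inferential result, Theorem~3, states a root-$N$ Gaussian limit for $\bd$ in a compact subset of $(0,\infty)^T$. It assumes that the deconfounder and all other nuisance functions have errors $o(N^{-1/4})$.

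In this paper, we determine when these conclusions are attainable. The obstacle is that the treatment and the deconfounder are computed from the same representation. Outcome data do not say which treated segment is the counterpart of a given control segment, and the causal effect depends on this pairing.

We first find the identified set, up to closure, for continuous designs with any number of segments (Theorem~\ref{thm:id}). It is as large as the set of mean outcomes obtainable by rewriting segments arbitrarily. Assuming that the learned deconfounder converges to the true confounding features does not rescue the normal limit, because its error enters the bias at first order (Proposition~\ref{prop:fail}).

We then show that a small \emph{edit audit} removes this bias. For $n$ of the $N$ texts, the analyst switches the treatment feature while keeping the confounding features. Nobody needs to respond to the edited texts or to code their confounding features. The corrected estimator has the Gaussian limit stated by Nakamura and Imai, now uniformly over $[0,\infty]^T$ (Theorem~\ref{thm:clt}). The separate $N^{-1/4}$ rates and the Lipschitz conditions give way to a product rate and the condition $N\lambda^2=o_p(n+1)$. Here the \emph{leakage} $\lambda$ measures how much an edit changes the fitted regression. If $n/\sqrt N\to\infty$, confidence intervals are valid with no condition on $\lambda$.

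Finally, we obtain the minimax rate for all sample sizes, audit sizes, and error levels (Theorem~\ref{thm:minimax}). If every nuisance error is $\varepsilon=o(N^{-1/4})$, the oracle expansion is attainable if and only if $N\varepsilon^2=o(n+1)$. Without an audit, no estimator improves on the rate $\varepsilon$.

Section~\ref{sec:example} illustrates the problem with four sentences. Section~\ref{sec:method} presents the identification, inference, and optimality results, and Section~\ref{sec:conclusion} discusses their limits. All proofs are in the appendix.

\paragraph{Related Literature.}
The closest works are \citet{NI} and its static predecessor \citep{IN}; \citet{video} carry the approach over to video. \citet{daoud} introduced the notion of treatment leakage. \citet{gui}, \citet{feldman}, and \citet{neubrander} study how a representation that encodes the treatment destroys overlap. The bias studied here persists when overlap is nearly perfect. \citet{adml} and \citet{pragmatic} show that learning a representation causes only a product bias when the target is a specified functional of the raw data. In our problem the representation also determines the intervention, so those results do not apply. Our identification result is in the spirit of the impossibility results of \citet{locatello} and \citet{damour}. For one segment it yields bounds of the type introduced by \citet{manski}.

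The estimator combines established ideas. We use the doubly robust longitudinal score \citep{bang,rotnitzky}, its formulation through recursive Riesz representers \citep{nested}, and incremental interventions \citep{kennedy}. Correcting a large-sample estimate on a small validated subsample is the principle behind \citet{ppi} and \citet{dsl}. Rewrites serve as counterfactual texts in, for example, \citet{rate}. Our contribution is to isolate the leakage bias and to determine how many unlabeled edits remove it.

We use the structure-agnostic minimax framework of \citet{bkw}. The term $ab$ in the lower bound is known for observed confounders \citep{jin}, and we include a short proof for completeness. The term involving the audit is new to our knowledge. Both proofs use random sign mixtures in the manner of \citet{robins}.

\section{Motivating Example: Four Sentences}\label{sec:example}

Suppose that a vignette opens with one of the four sentences in Table~\ref{tab:example}. The treatment in its second sentence is an independent fair coin and does not affect the response.

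\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
Sentence & Treatment $W$ & Probability & Mean response & $U$ & $\widetilde U$\\
\midrule
1 & 0 & $3/8$ & 50 & 0 & 0\\
2 & 0 & $1/8$ & 50 & 1 & 1\\
3 & 1 & $3/8$ & 60 & 0 & 1\\
4 & 1 & $1/8$ & 30 & 1 & 0\\
\bottomrule
\end{tabular}
\caption{Two candidate confounding features for the same experiment.}
\label{tab:example}
\end{table}

Both $U$ and $\widetilde U$ are binary. Each, together with $W$, labels the sentences by $\{0,1\}^2$, so each is a deconfounder that can be varied separately from the treatment. All propensity scores lie in $[1/4,3/4]$. Yet the mean response under treatment is $52.5$ when we adjust for $U$ and $45$ when we adjust for $\widetilde U$. With $q=\delta_1/(1+\delta_1)$, the two effect curves are
\[
50+2.5\,q \qquad\text{and}\qquad 50-5\,q .
\]
No amount of data distinguishes them. The first sentence alone gives the same conclusion in the static setting of \citet[Theorem~1]{IN}.

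The example locates the gap in the proof of Theorem~1 of \citet{NI}. That proof shows that two deconfounders give the same regression at the \emph{observed} treatment. The identification formula also evaluates the regression at the opposite treatment, where the two need not agree.

\section{The Proposed Methodology}\label{sec:method}

We begin with the model and the estimand. We then describe what the experiment identifies, introduce the audit, and establish its optimality.

\subsection{Setup}

We observe $N$ independent copies of $O=(S,R_1,\ldots,R_S,Y)$. The number of segments $S$ is at most a fixed integer $T$, with $\P(S=T)>0$, and the bounded outcome is scaled so that $Y\in[0,1]$. The representation $R_s$ of segment $s$ takes values in a standard Borel space. It determines the treatment $W_s=g_W(R_s)\in\{0,1\}$ through a known map, and the confounding features $U_s=f_s(R_s)$ through an unknown map into a Euclidean space. Bars denote histories. Put $H_s=(S,\oW_{s-1},\oU_s)$ and
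\[
p_s(w\mid\bv)=\P(W_s=w\mid \oW_{s-1}=\bv,\,S\ge s),\qquad \pi_s(w\mid H_s)=\P(W_s=w\mid H_s).
\]
We abbreviate $p_s(1\mid\bv)$ to $p_s(\bv)$.

\begin{definition}[Admissible features]\label{def:adm}
Borel maps $f=(f_1,\ldots,f_T)$ are admissible for the law of $O$ if:
\begin{enumerate}[label=(\roman*),nosep]
\item $Y\indep\oR_S\mid H_S,W_S$;
\item $U_s\indep\oR_{s-1}\mid H_{s-1},W_{s-1}$ on $\{S\ge s\}$, for $s\ge2$;
\item for some $c>0$, $\pi_s(w\mid H_s)\ge c\,p_s(w\mid\oW_{s-1})$ almost surely on $\{S\ge s\}$, for all $s,w$;
\item after a null set is deleted, the range of $(g_W,f_s)$ is a product set.
\end{enumerate}
\end{definition}

\begin{assumption}[Dynamic GPI model]\label{as:model}
The true confounding features are admissible.
\end{assumption}

These are the conditions that \citet{NI} draw from their Assumptions~1--7. Conversely, every admissible $f$ is the true feature map of a causal model that generates the observed law. Take the text to be its representation. Using independent noise variables, generate $U_s$ from $(S,\oW_{s-1},\oU_{s-1})$, then $R_s$ from $(S,\oR_{s-1},U_s)$, and finally $Y$ from $(H_S,W_S)$.

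Condition~(iv) is how we read their separability assumption, following their Proposition~1. Word for word, that assumption forbids any representation $U_s=\tilde g(W_s,g'(X_s))$ in which $\tilde g$ depends on its first argument, where $X_s$ is the segment. This would force $U_s$ to be constant: take $g'$ to be the identity, and let $\tilde g(w,x)$ be any other feature value when $w$ is not the treatment of $x$. The literal reading thus excludes all confounding. Our counterexample does not depend on which weaker reading is chosen, because $(W,U)$ and $(W,\widetilde U)$ in Table~\ref{tab:example} differ only by a relabeling of sentences.

\subsection{Causal estimand}

A \emph{path} is a binary vector $\bw=(w_1,\ldots,w_\ell)$ with $1\le\ell\le T$. Let $\cW$ be the set of paths with $\P(S=\ell,\oW_\ell=\bw)>0$. For $\bw\in\cW$, define $A_s=\one\{S=\ell,\oW_s=\overline w_s\}$ for $0\le s\le\ell$, set $m_{\ell+1}=Y$, and let
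\[
m_s(\overline u_s)=\E[m_{s+1}\mid A_s=1,\oU_s=\overline u_s],\qquad \theta_\bw=\E[A_0\,m_1(U_1)].
\]
We write $m_s$ for $m_s(\oU_s)$, and add the subscript $\bw$ when the path varies. By (iii), $m_s$ is well defined almost surely on $\{A_{s-1}=1\}$.

The intervention treats segment $s$ with probability
\[
q_s(1\mid\bv)=\frac{\delta_sp_s(\bv)}{\delta_sp_s(\bv)+1-p_s(\bv)},
\]
extended by continuity to $\delta_s\in\{0,\infty\}$. The g-formula for the true features gives the estimand of \citet{NI}:
\begin{equation}\label{eq:psi}
\Psi(\bd)=\sum_{\bw\in\cW}Q_\bd(\bw)\,\theta_\bw,\qquad Q_\bd(\bw)=\prod_{s=1}^{\ell}q_s(w_s\mid\overline w_{s-1}).
\end{equation}
Condition~(iii) ensures that the intervention produces no path outside $\cW$. We write $\theta^f=(\theta^f_\bw)_{\bw\in\cW}$ and $\Psi^f$ when these quantities are computed from a candidate $f$. The identified set of $\Psi(\bd)$ is $\{\Psi^f(\bd):f\text{ admissible}\}$.

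\subsection{Sharp nonparametric identification}

The following condition is used only in this subsection.

\begin{assumption}[Continuous design]\label{as:design}
After a Borel relabeling, $R_s=(W_s,Z_s)\in\{0,1\}\times[0,1)$. Given each possible length $S=\ell$, the vector $\oR_\ell$ has a density bounded above and away from zero.
\end{assumption}

This does not restrict the dimension of $R_s$, since every atomless probability measure on a standard Borel space is Borel isomorphic to the uniform law \citep[Theorem~17.41]{kechris}. It suffices to have such density bounds relative to a product of atomless measures that charge both treatment arms.

\begin{definition}[Rewriting rule]
A rewriting rule is a collection $K=(K_s^w)$ of Markov kernels on $[0,1)$, indexed by $s\le T$ and $w\in\{0,1\}$, such that each measure $\int K_s^w(z,\cdot)\,dz$ is absolutely continuous.
\end{definition}

A rule enforces a path $\bw$ as follows. Draw $(W_s,Z_s)$ from its observed conditional law given $S=\ell$ and the segments produced so far. Keep it if $W_s=w_s$. Otherwise replace it by $(w_s,Z')$ with $Z'\sim K_s^{w_s}(Z_s,\cdot)$. Let $G=\E[Y\mid S,\oR_S]$, and let $\theta_\bw(K)$ be $\P(S=\ell)$ times the mean of $G$ at the resulting text. Define $\Psi_K$ from $\theta(K)$ by \eqref{eq:psi}. A rule need not preserve any feature of the segment it replaces.

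\begin{theorem}[Sharp identification]\label{thm:id}
Under Assumption~\ref{as:design}, the sets $\{\theta^f:f\text{ admissible}\}$ and $\{\theta(K):K\text{ a rewriting rule}\}$ have the same closure. In particular, for every $\bd\in[0,\infty]^T$, the closure of the identified set of $\Psi(\bd)$ is
\[
\Bigl[\,\inf_K\Psi_K(\bd),\ \sup_K\Psi_K(\bd)\Bigr].
\]
\end{theorem}

Appendix~\ref{app:id} contains the proof. For $T=1$, with observed and intervened treatment probabilities $p$ and $q$, the upper endpoint is
\[
q\bigl\{p\,\E[Y\mid W=1]+(1-p)\,G_1^+\bigr\}+(1-q)\bigl\{(1-p)\,\E[Y\mid W=0]+p\,G_0^+\bigr\},
\]
where $G_w^+$ is the essential supremum of $G$ in arm $w$. The lower endpoint uses infima. These are the worst-case bounds of \citet{manski}, with the range of the regression in place of the range of the outcome.

For a possible length $\ell$, let $\Psi_\ell(\bd)$ be the sum in \eqref{eq:psi} over paths of length $\ell$, divided by $\P(S=\ell)$. It equals $\Psi(\bd)$ when all texts have the same length.

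\begin{corollary}[Identification dichotomy]\label{cor:dich}
Suppose Assumption~\ref{as:design} holds. If $G$ is almost surely a function of $\oW_\ell$ on $\{S=\ell\}$, then $\Psi_\ell(\bd)$ is identified for every $\bd$. Otherwise it is unidentified for Lebesgue-almost every $\bd$.
\end{corollary}

Appendix~\ref{app:dich} contains the proof. The curve is thus identified only when no adjustment is needed.

\subsection{Estimation and inference}

One might assume that the learner happens to converge to the true features. The next example shows that this is not enough. Let $S=2$, $R_1=(W_1,Z)$, and $R_2=W_2$, with independent fair coins $W_1,W_2$ and an independent uniform $Z$. The true features are $U_1=Z$ and a constant $U_2$. The outcome is Bernoulli with mean $\mu(W_1,Z)$. Here and below,
\begin{equation}\label{eq:muF}
\mu(w,u)=\tfrac12+\tfrac w2\bigl(u-\tfrac12\bigr),\qquad F_t(u)=u-tu(1-u),\quad |t|\le\tfrac12 .
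\end{equation}
With $t=N^{-1/3}$, let the learned deconfounder be $\hat f=Z$ if $W_1=1$ and $\hat f=F_t^{-1}(Z)$ if $W_1=0$. Use the regressions $\mu(w_1,\hat f)$ and the propensity scores $1/\{2+t(2\hat f-1)\}$ and $1/2$. These are the exact conditional expectations given $\hat f$, and the regressions minimize the population squared loss.

\begin{proposition}[First-order bias]\label{prop:fail}
These estimates, with saturated estimates of the remaining nuisance functions, satisfy the regularity conditions of \citet[Assumption~8]{NI}, with the true features as the limit of $\hat f$. For every $\bd\in(0,\infty)^2$, their estimator nevertheless satisfies
\[
\widehat\Psi_{\rm GPI}(\bd)-\Psi(\bd)=\frac{\delta_1}{24(1+\delta_1)}\,N^{-1/3}+O_p(N^{-1/2}).
\]
\end{proposition}

Appendix~\ref{app:fail} contains the proof. To remove the bias, we carry out on a few texts the operation that separability declares possible. We draw a random subset $\mathcal I$ of $n\le N$ texts, independently of the data. For each of them and each $s\le S$, an editor switches the treatment in segment $s$, giving an edited prefix $\oR_s'$. The editor may also reword earlier segments. Let $\oR_s^{\,w}$ equal $\oR_s$ if $W_s=w$ and $\oR_s'$ otherwise. Edits that lead to impossible treatment histories are never used.

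\begin{assumption}[Faithful edits]\label{as:edit}
The observations, together with their potential edits, are independent and identically distributed. The prefix $\oR_s'$ has treatment history $(\oW_{s-1},1-W_s)$ and true features $\oU_s$. For each $\bw\in\cW$ there are bounded weights $\Lambda_s=\Lambda_s(S,\oR_s)$, with $\Lambda_0=A_0$, such that
\begin{equation}\label{eq:riesz}
\E[\Lambda_s\,h(S,\oR_s)]=\E[\Lambda_{s-1}\,h(S,\oR_s^{\,w_s})]\qquad\text{for all bounded }h\text{ and }1\le s\le\ell.
\end{equation}
\end{assumption}

Equation~\eqref{eq:riesz} asks that edited texts have a bounded density relative to unedited ones. It implies that $\Lambda_s=0$ when $A_s=0$. We call the edits \emph{natural} if the law of $\oR_s'$ given $(H_s,W_s=1-w)$ is the law of $\oR_s$ given $(H_s,W_s=w)$. Conditioning on $H_s$ then shows that \eqref{eq:riesz} holds with the usual weights
\[
\Lambda_s=A_s\Big/\prod_{r=1}^s\pi_r(w_r\mid H_r),
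\]
which are bounded by (iii). Switching $W_s$ and nothing else is natural whenever the remaining features are independent of $W_s$ given $H_s$. This is the case in the simulation design of \citet{NI}.

The estimator is computed in three steps.
\begin{enumerate}
\item For each path, fit uniformly bounded functions $\hat m_s(\oR_s)$ and $\hat\Lambda_s(S,\oR_s)$, with $\hat\Lambda_0=A_0$ and $\hat\Lambda_s=0$ when $A_s=0$. They may depend on the representations through any learned deconfounder. Use either an independent training sample or cross-fitting. For the latter, take a fixed number of equal folds, each with the same number of audited texts.
\item On held-out observations, evaluate the score and, for audited texts, the correction:
\[
\hat\varphi_\bw=\sum_{s=1}^\ell(\hat\Lambda_{s-1}-\hat\Lambda_s)\,\hat m_s(\oR_s)+\hat\Lambda_\ell Y,\qquad
\hat D_\bw=\sum_{s=1}^\ell\hat\Lambda_{s-1}\bigl\{\hat m_s(\oR_s^{\,w_s})-\hat m_s(\oR_s)\bigr\}.
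\]
The weights are always evaluated at the unedited text.
\item Compute $\hat Q_\bd$ from the sample proportions $\hat p_s$. Summing over observed paths, report
\[
\widehat\Psi(\bd)=\sum_\bw\hat Q_\bd(\bw)\,\hat\theta_\bw,\qquad
\hat\theta_\bw=\frac1N\sum_{i=1}^N\hat\varphi_{\bw,i}+\frac1n\sum_{i\in\mathcal I}\hat D_{\bw,i}.
\]
The second average is omitted if $n=0$.
\end{enumerate}

Three errors govern its behavior:
\begin{gather*}
a=\max\|\hat\Lambda_s-\Lambda_s\|,\qquad
b=\max\bigl\|A_{s-1}\{\hat m_s(\oR_s^{\,w_s})-m_s\}\bigr\|,\\
\lambda=\max\bigl\|A_{s-1}\{\hat m_s(\oR_s^{\,w_s})-\hat m_s(\oR_s)\}\bigr\|.
\end{gather*}
The maxima run over paths, segments, and folds, and $\|\cdot\|$ is the $L_2$ norm with the fitted functions held fixed. For natural edits, $b$ is comparable to the ordinary prediction error among texts that follow the path. The leakage $\lambda$ is zero if the fitted regressions depend only on the true features. It can be estimated from the audit. Lemma~\ref{lem:bias} shows that $\E\hat\varphi_\bw-\theta_\bw=-\E\hat D_\bw+O(ab)$, so the correction estimates exactly the first-order bias.

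Let $\varphi_\bw$ be the score at the true $(\Lambda_s,m_s)$. Define $\psi_\bd=\sum_\bw Q_\bd(\bw)(\varphi_\bw-\theta_\bw)+\chi_\bd$, where
\[
\chi_\bd=\sum_{s,\bv}\frac{\partial\Psi(\bd)}{\partial p_s(\bv)}\,
\frac{\one\{S\ge s,\oW_{s-1}=\bv\}\{W_s-p_s(\bv)\}}{\P(S\ge s,\oW_{s-1}=\bv)}.
\]
The derivative is that of \eqref{eq:psi} with $\theta$ fixed, and the sum is over possible histories with $0<p_s(\bv)<1$. We write $\P_N$ for the sample mean.

\begin{theorem}[Asymptotic normality with an edit audit]\label{thm:clt}
Suppose Assumptions~\ref{as:model} and~\ref{as:edit} hold.
\begin{enumerate}[label=(\alph*)]
\item For $0\le n\le N$,
\[
\sup_{\bd\in[0,\infty]^T}\bigl|\widehat\Psi(\bd)-\Psi(\bd)-\P_N\psi_\bd\bigr|
=O_p\Bigl(ab+\frac{\lambda}{\sqrt{n+1}}+\frac{a+b}{\sqrt N}+\frac1N\Bigr).
\]
If $a+b=o_p(1)$, $ab=o_p(N^{-1/2})$, and $N\lambda^2=o_p(n+1)$, then $\sqrt N(\widehat\Psi-\Psi)$ converges weakly in $C([0,\infty]^T)$ to the centered Gaussian process with covariance $\E[\psi_\bd\psi_{\bd'}]$. For natural edits, $\psi_\bd$ is the influence function in Theorem~2 of \citet{NI}, evaluated at the true features.
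\item Suppose an independent training sample is used. Fix $\bd\in[0,\infty]^T$, put $x=\sum_\bw Q_\bd(\bw)\hat\varphi_\bw+\chi_\bd$ and $y=\sum_\bw Q_\bd(\bw)\hat D_\bw$, and, conditionally on the training sample, let
\[
\se^2=\frac{\Var(x)+2\Cov(x,y)}{N}+\frac{\Var(y)}{n}.
\]
Obtain $\widehat\se$ by substituting $\hat\theta$, sample proportions, and sample moments, using the audit for moments that involve $y$. Suppose that $n/\sqrt N\to\infty$, that $ab=o_p(N^{-1/2})$, and that $\Var(x+y)$ is bounded away from zero with probability tending to one. Then, whatever the leakage,
\[
\{\widehat\Psi(\bd)-\Psi(\bd)\}/\widehat\se\ \xrightarrow{d}\ \mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

Appendix~\ref{app:clt} contains the proof. Neither part assumes that a deconfounder converges or that any function is Lipschitz. Either $a$ or $b$ may be much larger than $N^{-1/4}$ if the other is correspondingly small. The original rate conditions are a special case.

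\begin{corollary}[A square-root audit suffices]\label{cor:sqrt}
Suppose Assumptions~\ref{as:model} and~\ref{as:edit} hold with natural edits. Suppose also that Assumption~8 of \citet{NI} holds on a nondegenerate box of values of $\bd$, with the true features as the limiting deconfounder and with the regression rate holding at both treatment values. If $n\ge\sqrt N$, their nuisance estimates yield learners for which the weak convergence in Theorem~\ref{thm:clt}(a) holds.
\end{corollary}

Appendix~\ref{app:sqrt} contains the proof. A vanishing fraction of edited texts therefore restores the stated limit, with no increase in asymptotic variance.

\subsection{Minimax optimality}

Fix $C\ge2^{T+2}$, and let $L$ be a collection of nonrandom learners bounded by $C$. A \emph{model} specifies the law of $O$, the true features, and the editor. Let $\cM_L(a,b,\lambda)$ be the set of models satisfying Assumptions~\ref{as:model} and~\ref{as:edit} in which the weights are at most $C$, every path in $\cW$ has probability at least $1/C$, and the three errors of $L$ are at most $a$, $b$, and $\lambda$. An estimator may use $L$, these bounds, the data, and the audit in any way. Implied constants below depend only on $T$ and $C$, and $\bm1=(1,\ldots,1)$.

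\begin{theorem}[Minimax rate and necessary audit size]\label{thm:minimax}
Let $0\le n\le N$ and $a,b,\lambda\in[0,1]$, and put
\[
r=\frac1{\sqrt N}+ab+\min\Bigl\{a,\frac{\lambda}{\sqrt{n+1}}\Bigr\}.
\]
For every $L$, some estimator satisfies $\E\sup_\bd|\widetilde\Psi(\bd)-\Psi(\bd)|\lesssim r$ throughout $\cM_L(a,b,\lambda)$. Moreover, there is a single $L$ for which the following hold, even if only natural edits are allowed.
\begin{enumerate}[label=(\alph*)]
\item Every estimator has $\sup_{\cM_L(a,b,\lambda)}\E|\widetilde\Psi(\bm1)-\Psi(\bm1)|\gtrsim r$.
\item Let $\varepsilon=o(N^{-1/4})$. An estimator with $\widetilde\Psi(\bd)-\Psi(\bd)=\P_N\psi_\bd+o_p(N^{-1/2})$, uniformly over $\bd$ and $\cM_L(\varepsilon,\varepsilon,\varepsilon)$, exists if and only if $N\varepsilon^2=o(n+1)$.
\item Consider any interval with $95\%$ coverage of $\Psi(\bm1)$ throughout $\cM_L(a,0,1)$. In a model where all three errors are zero, its length is $\gtrsim\min\{a,1/(n+1)\}$ with probability at least $0.8$.
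\end{enumerate}
\end{theorem}

Appendix~\ref{app:minimax} contains the proof. With no audit and all errors equal to $\varepsilon$, the minimax rate is $N^{-1/2}+\varepsilon$. Hence no change of estimator can repair Proposition~\ref{prop:fail}. The models that give the last term of $r$ have a scalar confounding feature, Lipschitz regressions and propensity scores, and a learned deconfounder within $\lambda$ of the truth. Adding these regularity conditions therefore does not remove that term.

Part~(c) shows that the order $\sqrt N$ in Theorem~\ref{thm:clt}(b) cannot be lowered. If $a\sqrt N\to\infty$, an interval that is valid without a bound on the leakage can have length of order $N^{-1/2}$ only when $n\gtrsim\sqrt N$.

\section{Conclusion}\label{sec:conclusion}

A representation that predicts the outcome and has good overlap need not hold the right features fixed. We have characterized the resulting identified set and shown that errors in the deconfounder cause a first-order bias. A small audit removes this bias and gives inference over the whole range of incremental interventions. Matching lower bounds determine the audit size that is needed.

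The results have limits. Faithfulness of the edits is a substantive assumption, and it supplies the information that the outcomes lack. The weights and regressions must still satisfy a product rate. Theorem~\ref{thm:id} leaves the overlap constant unspecified, as the original model does, and a known constant could narrow the bounds. The lower bounds are worst-case over learners, so further structure on the feature map could reduce the audit size. Finally, we have kept the number of segments bounded and have not studied finite-sample performance.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}{\LARGE\bf Appendix}\end{center}

\section{Theoretical Proofs}

\subsection{Proof of Theorem~\ref{thm:id}}\label{app:id}

Fix a path $\bw$ and bounded Borel versions of $G$ and of the conditional densities. For $x\in[0,1)^{s-1}$, let $\alpha_s(x,w,z)$ be the density of $R_s$ at $(w,z)$ given $S=\ell$, $\oW_{s-1}=\overline w_{s-1}$, and $\overline Z_{s-1}=x$. Let $\beta_s$ be the expected final value of $G$ under the rule $K$, given the first $s$ rewritten segments. Then $\beta_\ell=G$, $\theta_\bw(K)=\P(S=\ell)\beta_0$, and
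\begin{equation}\label{eq:rec}
\beta_{s-1}(x)=\int\alpha_s(x,w_s,z)\beta_s(x,z)\,dz+\iint\alpha_s(x,1-w_s,z)\beta_s(x,z')\,K_s^{w_s}(z,dz')\,dz.
\end{equation}
Since $\alpha_s$ is bounded and $\int K_s^{w_s}(z,\cdot)\,dz$ is absolutely continuous, changing $\beta_s$ on a null set changes $\beta_{s-1}$ only on a null set.

\paragraph{Every admissible map gives a rule.}
Let $f$ be admissible, and let $\kappa^w$ be the law of $f_s(w,Z)$ for uniform $Z$. Under Assumption~\ref{as:design}, every $p_s(\bv)$ lies in $(0,1)$. By (iii), $\P(W_s=w\mid U_s,S\ge s)$ is then bounded away from zero for both $w$. Hence $\kappa^0$ and $\kappa^1$ have the same null sets.

Let $\Pi^w(u,\cdot)$ be the conditional law of $Z$ given $f_s(w,Z)=u$, and set $K_s^w(z,\cdot)=\Pi^w(f_s(1-w,z),\cdot)$. If $B$ is Lebesgue null, then $\Pi^w(u,B)=0$ for $\kappa^w$-almost every $u$, and so for $\kappa^{1-w}$-almost every $u$. Thus $K$ is a rewriting rule. By the same equivalence, it preserves $f_s$ almost surely.

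We claim that $\beta_s=m_s(\oU_s)$ almost everywhere. For $s=\ell$ this is (i). If it holds for $s$, preservation of $f_s$ turns \eqref{eq:rec} into
\[
\beta_{s-1}=\E[m_s(\oU_s)\mid S=\ell,\oR_{s-1}].
\]
By (ii), this equals $m_{s-1}$ when $s\ge2$. For $s=1$ it gives $\theta_\bw(K)=\theta^f_\bw$.

\paragraph{Every rule is approximated by admissible maps.}
Call a bijection $\tau$ of $[0,1)$ \emph{simple} if it is piecewise affine with finitely many pieces and positive slopes. Given simple bijections $\tau_s$, put $f_s(0,z)=z$ and $f_s(1,z)=\tau_s^{-1}(z)$. Then $(g_W,f_s)$ is a bijection onto $\{0,1\}\times[0,1)$, which gives (i), (ii), and (iv). The conditional density of $(W_s,U_s)$ given the past is bounded above and away from zero, which gives (iii). Thus $f$ is admissible. The rule constructed above sends $z$ to $\tau_s(z)$ when $w=1$ and to $\tau_s^{-1}(z)$ when $w=0$.

Now fix a rule $K$ and $\eta>0$. Hold its kernels fixed at all steps other than $s$. For a path with $\ell\ge s$, \eqref{eq:rec} shows that $\beta_0$ is a constant plus $\iint h_\bw(z,z')K_s^{w_s}(z,dz')\,dz$, where
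\[
h_\bw(z,z')=\int\alpha_s(x,1-w_s,z)\,\beta_s(x,z')\,\nu(dx)
\]
and $\nu$ is the law of the rewritten prefix of length $s-1$. Apply Lemma~\ref{lem:bij} to the finite family $\{h_\bw\}$. It replaces $(K_s^1,K_s^0)$ by a pair $(\tau_s,\tau_s^{-1})$ while changing each $\theta_\bw(K)$ by less than $\eta/T$. Doing this successively for $s=1,\ldots,T$ produces an admissible $f$ with $\max_\bw|\theta_\bw^f-\theta_\bw(K)|<\eta$.

Finally, $t\mapsto\Psi_{(1-t)K+tK'}(\bd)$ is a polynomial for any two rules $K,K'$. The values $\Psi_K(\bd)$ therefore form an interval. \qed

\subsection{Proof of Corollary~\ref{cor:dich}}\label{app:dich}

If $G$ is a function of $\oW_\ell$, then $\theta_\bw(K)$ does not depend on $K$ for paths of length $\ell$. Theorem~\ref{thm:id} gives the first claim.

Conversely, suppose that for some path $\beta_0$ equals the same number $v$ under all rules. We show that $G=v$ almost everywhere on this path. Consider the countably many rules that, at each step, draw $Z'$ uniformly from an interval with rational endpoints. Suppose $\beta_{s-1}=v$ almost everywhere under all of them. If $I$ is the interval used at step $s$, then \eqref{eq:rec} reads
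\[
v=\int\alpha_s(x,w_s,z)\beta_s(x,z)\,dz+e(x)\avg_I\beta_s(x,\cdot),\qquad e(x)=\int\alpha_s(x,1-w_s,z)\,dz>0.
\]
The function $\beta_s$ does not depend on $I$. For almost every $x$, then, $\beta_s(x,\cdot)$ has the same average on every rational interval, so it is almost everywhere constant. The display shows that the constant is $v$. Induction gives $G=\beta_\ell=v$.

Hence, if $G$ is not a function of $\oW_\ell$, there are a path $\bw$ of length $\ell$ and rules $K,K'$ with $\theta_\bw(K)\ne\theta_\bw(K')$. By Theorem~\ref{thm:id}, there are admissible $f,f'$ with $\theta_\bw^f\ne\theta_\bw^{f'}$. The function $\Psi_\ell^f-\Psi_\ell^{f'}$ is rational in $\bd$. It has a nonzero limit as $\delta_s\to\infty$ where $w_s=1$ and $\delta_s\to0$ where $w_s=0$. Its zero set is therefore Lebesgue null. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}\label{app:fail}

We have $|\hat f-Z|\le t/4$. The true regression $\mu$ and the true propensity score $1/2$ are Lipschitz. The fitted regression function is $\mu$, and the fitted propensity scores lie in $[1/3,2/3]$ and within $t$ of $1/2$. The saturated estimates of $p_s$ have $L_2$ error $O(N^{-1/2})$. Those of the marginalized regressions $\tilde m_s$ have error $O(t+N^{-1/2})$, uniformly over compact sets of $\bd$. All errors are thus $o(N^{-1/4})$, and all fitted functions and weights are bounded. The asymptotic variance is bounded away from zero because $\Var(Y\mid\oR_2)\ge3/16$ and the product of the true weights has mean one. This verifies their regularity conditions.

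For fixed $\bd$, their score is Lipschitz in $\hat p$. Replacing $\hat p$ by $p=1/2$ therefore changes the estimator by $O_p(N^{-1/2})$. The uncentered score then simplifies to
\[
\sum_{w}q_1(w)\,\mu(w,\hat f)+\hat\omega_1\hat\omega_2\{Y-\mu(W_1,\hat f)\}+\sum_{s=1}^2 c_s(\oW_{s-1})\bigl(W_s-\tfrac12\bigr).
\]
Here $\hat\omega_s$ are bounded functions of $\oR_2$, and $c_s$ are bounded functions determined by the training folds. Since $\mu(W_1,\hat f)=\mu(W_1,Z)$, the last two terms have conditional mean zero given those folds.

Given $W_1=0$, the variable $\hat f$ has density $F_t'(u)=1+t(2u-1)$. Thus $\E\hat f=1/2+t/12$, and the first term has mean $1/2+q_1(1)\,t/24$. The true value is $\Psi(\bd)=1/2$. Chebyshev's inequality within each fold completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

\paragraph{Linearization.}
Let $\mathcal E$ be the event that every path in $\cW$ has sample frequency at least half its probability. Its complement has exponentially small probability. On $\mathcal E$, the observed paths are exactly $\cW$, and each $p_s(\bv)\in\{0,1\}$ is estimated without error. The other $p_s(\bv)$ and their estimates lie in a fixed compact subinterval of $(0,1)$.

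For every $\delta_s\in[0,\infty]$,
\[
\frac{\partial q_s}{\partial p_s}=\frac{q_s(1-q_s)}{p_s(1-p_s)}.
\]
On that subinterval, the first two derivatives of $Q_\bd$ in $p$ are therefore continuous in $\bd$ and bounded uniformly over $[0,\infty]^T$. Taylor's theorem and the usual expansion of a ratio of sample proportions give, uniformly in $\bd$,
\begin{equation}\label{eq:lin}
\widehat\Psi(\bd)-\Psi(\bd)=\sum_\bw Q_\bd(\bw)(\hat\theta_\bw-\theta_\bw)+\P_N\chi_\bd+O_p\bigl(N^{-1}+N^{-1/2}|\hat\theta-\theta|\bigr).
\end{equation}

\paragraph{Part (a).}
Fix a path and a fold, and condition on the training data. Let $\P_N$ and $\P_n$ denote, for this display, the means over the fold and over its audited texts. The fold's estimate satisfies
\[
\hat\theta-\P_N\varphi=(\P_N-\E)(\hat\varphi-\varphi)+(\P_n-\E)\hat D+\{\E(\hat\varphi+\hat D)-\theta\}.
\]
By Lemma~\ref{lem:bias} and Chebyshev's inequality, the three terms are $O_p((a+b+\lambda)/\sqrt N)$, $O_p(\lambda/\sqrt n)$, and $O(ab)$. If $n=0$, the middle term is $-\E\hat D=O(\lambda)$. Averaging over folds and substituting in \eqref{eq:lin} proves the expansion, since $n\le N$.

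The variable $\psi_\bd$ is a linear combination of finitely many bounded centered variables, with coefficients continuous on $[0,\infty]^T$. Weak convergence follows from the multivariate central limit theorem and the continuous mapping theorem.

It remains to compare influence functions when the edits are natural. Let $\omega_s=q_s(W_s\mid\oW_{s-1})/\pi_s(W_s\mid H_s)$ and $\Omega_s=\omega_1\cdots\omega_s$. The regression of \citet{NI} at the treatment history $(\oW_{s-1},w)$ is
\begin{equation}\label{eq:mix}
m_s^\bd(w)=\sum_{\bw}\Bigl\{\prod_{t>s}q_t(w_t\mid\overline w_{t-1})\Bigr\}m_{\bw,s},
\end{equation}
where the sum is over paths in $\cW$ of length $S$ that extend this history. Hence
\[
\sum_\bw Q_\bd(\bw)\varphi_\bw=\sum_{s=1}^S\Bigl\{\Omega_{s-1}\sum_w q_s(w\mid\oW_{s-1})\,m_s^\bd(w)-\Omega_s\,m_s^\bd(W_s)\Bigr\}+\Omega_SY.
\]
These are their augmentation and weighting terms. Equations~\eqref{eq:riesz} and~\eqref{eq:mart} give $\theta_\bw=\E[\Lambda_{s-1}m_s]$ for every $s\le\ell$. It follows that
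\[
\frac{\partial\Psi(\bd)}{\partial p_s(\bv)}=\frac{\partial q_s(1\mid\bv)}{\partial p_s(\bv)}\;\E\bigl[\one\{S\ge s,\oW_{s-1}=\bv\}\,\Omega_{s-1}\{m_s^\bd(1)-m_s^\bd(0)\}\bigr].
\]
Thus $\chi_\bd$ is their remaining term, the one involving $\tilde m_s$.

\paragraph{Part (b).}
Condition on the training sample and put $v=\Var(y)$. We have
\[
\se^2=\Var(x+y)/N+(1/n-1/N)\,v,
\]
and $v$ is bounded. Hence $\se^2\gtrsim1/N+v/n$ with probability tending to one. By Lemma~\ref{lem:bias}, $\hat\theta$ is consistent and $\E(x+y)=\Psi(\bd)+O(ab)$. Equation~\eqref{eq:lin} then yields
\[
\widehat\Psi(\bd)-\Psi(\bd)=\sum_{i=1}^N\Bigl\{\frac{x_i-\E x}{N}+\one\{i\in\mathcal I\}\frac{y_i-\E y}{n}\Bigr\}+o_p(N^{-1/2}).
\]
Given $\mathcal I$, the summands are independent and centered, and their variances sum to $\se^2$. Each is $O(1/n)$, and $1/(n\,\se)\lesssim\sqrt N/n\to0$. Lindeberg's theorem gives the normal limit with $\se$ in place of $\widehat\se$.

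The estimates of $\Var(x)$ and $\Cov(x,y)$ have error $o_p(1)$, which contributes $o_p(1/N)$ to $\widehat\se^2$. Since $y$ is bounded, its centered fourth moment is $O(v)$. Its sample variance therefore has error $O_p(\sqrt{v/n})$, which contributes $O_p(\se/n)=o_p(\se^2)$. Replacing $Q_\bd$ by $\hat Q_\bd$ changes every $y_i$, and hence their sample standard deviation, by $O_p(N^{-1/2})$. After division by $\sqrt n$, this change is $o_p(\se)$. Thus $\widehat\se/\se\to1$ in probability. \qed

\subsection{Proof of Corollary~\ref{cor:sqrt}}\label{app:sqrt}

Let $\varepsilon=o(N^{-1/4})$ be the common nuisance rate, enlarged if necessary so that $\varepsilon\ge N^{-1/2}$. By the Lipschitz conditions and the triangle inequality, the fitted propensity scores and regressions at the learned deconfounder are within $O_p(\varepsilon)$ in $L_2$ of the true ones at the true features. Truncate $\hat\pi_s(w_s\mid\cdot)$ below at a sufficiently small constant and form inverse probability weights. This gives $a=O_p(\varepsilon)$.

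Fix a length and a history $\overline w_s$. The coefficients in \eqref{eq:mix} are rational functions of $\bd$. At the corner of $[0,\infty]^T$ corresponding to a path, its coefficient is one and the others are zero. The coefficients are therefore linearly independent on every open box. Thus $m_{\bw,s}$ is a linear combination of $m_s^\bd$ at finitely many values of $\bd$ in the box, with coefficients smooth in $p$ near its true value.

Apply this combination to the fitted regressions, using training-fold proportions, and truncate the result to $[0,1]$. Then $e_s=\hat m_s(\oR_s)-m_s$ satisfies $\|A_{s-1}e_s\|=O_p(\varepsilon)$. For natural edits,
\[
\bigl\|A_{s-1}\{\hat m_s(\oR_s^{\,w_s})-m_s\}\bigr\|^2=\E\bigl[A_se_s^2/\pi_s(w_s\mid H_s)\bigr].
\]
Hence $b=O_p(\varepsilon)$, and $\lambda=O_p(\varepsilon)$ by the triangle inequality. Finally, $N\varepsilon^2=o(\sqrt N)=o(n)$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

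\paragraph{Upper bound.}
Lemma~\ref{lem:bias} gives $\E|\hat\theta_\bw-\theta_\bw|\lesssim N^{-1/2}+ab+\lambda/\sqrt{n+1}$. On the event $\mathcal E$ of Appendix~\ref{app:clt}, we have $\sup_\bd|\widehat\Psi-\Psi|\lesssim|\hat\theta-\theta|+|\hat p-p|$, and $\E[|\hat p-p|\one_{\mathcal E}]\lesssim N^{-1/2}$. Off $\mathcal E$, the error is bounded. The risk of $\widehat\Psi$ is therefore $\lesssim N^{-1/2}+ab+\lambda/\sqrt{n+1}$. If we replace every $\hat m_s$ by zero, the regression error is at most one and the leakage is zero, so the risk is $\lesssim N^{-1/2}+a$. The better of these two estimators attains $r$.

\paragraph{A family of models.}
In all constructions, $S=T$ and $R_1=(W_1,Z,V)\in\{0,1\}\times[0,1)^2$. For $s\ge2$, $R_s=W_s$ is an independent fair coin, $U_s$ is constant, and the edit flips $W_s$. With $\mu$ and $F_t$ as in \eqref{eq:muF}, the learners are
\[
\hat\Lambda_s=2^sA_s,\qquad \hat m_s=\mu(w_1,Z).
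\]

For a Borel function $\zeta:[0,1)\to[-1/2,1/2]$ with integral $\bar\zeta$, define the model $M_\zeta$ as follows. The variables $W_1,Z,V$ are independent and uniform, and $Y$ is Bernoulli with mean $\mu(W_1,Z)$. The law of $O$ does not depend on $\zeta$. The true feature is
\[
U_1=Z\ \text{ if }W_1=1,\qquad U_1=F_{\zeta(V)}^{-1}(Z)\ \text{ if }W_1=0.
\]
Given $W_1=0$, the pair $(U_1,V)$ has density $1+\zeta(v)(2u-1)$. Hence $\pi_1(1\mid u)=1/\{2+\bar\zeta(2u-1)\}$. Since $\mu(W_1,Z)=\mu(W_1,U_1)$, the features are admissible and $m_s=\mu(w_1,U_1)$.

A control segment is edited to $(1,U_1,V')$ with an independent uniform $V'$. A treated segment is edited to $(0,F_{\zeta(V')}(U_1),V')$, where $V'$ has density proportional to $1+\zeta(v)(2U_1-1)$. These edits are natural. We have $|1/\pi_1(w\mid u)-2|\le2|\bar\zeta|$ and $|U_1-Z|\le\|\zeta\|_\infty/4$, and $\E U_1=1/2+\bar\zeta/12$. Therefore
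\begin{equation}\label{eq:family}
M_\zeta\in\cM_L\bigl(2^T|\bar\zeta|,\ 0,\ \|\zeta\|_\infty/8\bigr),\qquad \Psi(\bm1)=\frac12+\frac{\bar\zeta}{48}.
\end{equation}

We also need random sign functions. Split $[0,1)$ into $J$ equal cells and draw independent uniform shifts $\Theta_1,\ldots,\Theta_J$. Given $t\in(-1,1)$ and $v$ in cell $j$, let $\xi_t(v)=1$ if the fractional part of $Jv+\Theta_j$ is less than $(1+t)/2$, and $\xi_t(v)=-1$ otherwise. Every realization averages exactly $t$ on every cell. For fixed $v$, the sign has mean $t$, and signs in different cells are independent.

We use Le Cam's bound in the following form. Suppose the target is constant on each of two families of models and differs by $g$ between them. If mixtures over the two families have total variation distance at most $1/2$, then the maximal mean absolute error is at least $g/4$.

\paragraph{Part (a): the audit term.}
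Put
\[
t_0=\frac1{4\sqrt{n+1}},\qquad d=\min\{\lambda/2,\ 2^{-T}a/t_0\}.
\]
Take $\zeta=d\,\xi_t$ with $t=\pm t_0$, and mix over the shifts. By \eqref{eq:family}, every such model lies in $\cM_L(a,b,\lambda)$. The two values of the target differ by $dt_0/24\gtrsim\min\{a,\lambda/\sqrt{n+1}\}$.

The edits of an audited text are a fixed function of $O$, $V'$, and one sign $\xi_t(V^*)$. Here $V^*=V$ if $W_1=0$ and $V^*=V'$ if $W_1=1$. Because all cell averages equal $t$, the cells of the $n$ points $V^*$ are independent and uniform, whatever the shifts. They are distinct with probability at least $1-n^2/J$.

Condition on distinct cells and average over the shifts. The observations are then independent. For a control text, the sign equals one with probability $(1+t)/2$, independently of $(O,V')$. For a treated text, put $x=d(2Z-1)$. Given $O$, the joint density of $V'$ and the sign $e\in\{-1,1\}$ on the cell is proportional to $(1+et)(1+ex)$. Thus $V'$ is uniform on its cell, and the sign has odds
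\[
\frac{1+t}{1-t}\cdot\frac{1+x}{1-x}.
\]

In both cases, only one Bernoulli variable depends on $t$. Replacing $t_0$ by $-t_0$ shifts its log odds by $2\log\{(1+t_0)/(1-t_0)\}\le5t_0$. The Kullback--Leibler divergence between Bernoulli laws is at most one eighth of the squared difference in log odds. The total divergence is therefore at most $25nt_0^2/8\le25/128$. By Pinsker's inequality, the two mixtures have total variation distance at most $5/16+n^2/J$. This is below $1/2$ for large $J$, and Le Cam's bound applies.

\paragraph{Part (a): the product term.}
Now let $U_1=(Z,V)$ be uniform and let the edit flip $W_1$. The audit carries no information, and the leakage is zero. Put $\alpha=2^{-T-2}a$ and $\beta=b/8$. Let $Y$ be Bernoulli, with mean $1/2$ under control, and set
\[
\pi_1(1\mid U_1)=\tfrac12+\alpha\,\xi_0(V),\qquad
\E[Y\mid W_1=1,U_1]=\mu(1,Z)\pm\{\beta\,\xi_0(V)-2\alpha\beta\}.
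\]
The weight error is at most $2^{T-1}\cdot8\alpha=a$, and the regression error is at most $2\beta\le b$. Also, $p_1=1/2$ and $\Psi(\bm1)=1/2\mp\alpha\beta$.

After averaging over the sign, the conditional probabilities given $(Z,V)$ of $\{W_1=1\}$, $\{W_1=1,Y=1\}$, and $\{W_1=0,Y=1\}$ are $1/2$, $\mu(1,Z)/2$, and $1/4$ in both families. The two mixtures thus agree whenever the $N$ values of $V$ fall in distinct cells. Their total variation distance is at most $N^2/J$. Taking $J$ large gives a risk $\gtrsim ab$.

\paragraph{Part (a): the sampling term.}
Let $U_1=Z$, let the edit flip $W_1$, and let $Y$ be Bernoulli with mean $\mu(W_1,Z)$. Take $W_1$ and $V$ uniform and independent, and let $Z$ be independent of them with density $1+t(2z-1)$. All three errors vanish, and $\Psi(\bm1)=1/2+t/24$. Between $t=1/(2\sqrt N)$ and $t=0$, the divergence is at most $Nt^2/3=1/12$. The risk is therefore $\gtrsim N^{-1/2}$. The largest of the three terms of $r$ is at least $r/3$, which proves (a).

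\paragraph{Part (b).}
Sufficiency follows from Theorem~\ref{thm:clt}(a), whose proof involves only constants that depend on $T$ and $C$.

For necessity, use the models $M_\zeta$ of the audit term with $a=\lambda=\varepsilon$. Let $\psi^\zeta$ be the influence function at $\bd=\bm1$. Under the common law of $O$, the difference $\psi^\zeta-\psi^0$ is centered and bounded by $O(d)=o(1)$. Hence $\P_N\psi^\zeta=\P_N\psi^0+o_p(N^{-1/2})$ uniformly. Since $\psi^0$ is a known function, $\widetilde\Psi(\bm1)-\P_N\psi^0$ is an estimator. Under the assumed expansion, its error is uniformly $o_p(N^{-1/2})$.

If $dt_0\sqrt N$ did not tend to zero, this estimator would distinguish the two mixtures with vanishing error along a subsequence. That is impossible, because their total variation distance is at most $1/2$. As $dt_0\asymp\varepsilon/\sqrt{n+1}$, we conclude that $N\varepsilon^2=o(n+1)$.

\paragraph{Part (c).}
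Compare $M_0$, in which all errors vanish, with $M_\zeta$ for
\[
\zeta(v)=\tfrac12\one\{v<t\},\qquad t=\min\bigl\{2^{-T}a,\ 1/(20(n+1))\bigr\}.
\]
By \eqref{eq:family}, both lie in $\cM_L(a,0,1)$, and their targets differ by $t/96$. The edits of a control text agree unless $V<t$. For a treated text, the two laws of the edit share mass at least $(1-t)/(1+t/2)\ge1-2t$. The full samples thus have total variation distance at most $2nt\le0.1$. Under $M_0$, the interval contains both targets with probability at least $1-0.05-0.05-0.1=0.8$. \qed

\subsection{Lemmas}

The first lemma is a variant of the classical fact that couplings can be approximated by maps. Here a map and its inverse approximate two unrelated kernels.

\begin{lemma}\label{lem:bij}
Let $K^0,K^1$ be Markov kernels on $[0,1)$ such that each $\int K^w(z,\cdot)\,dz$ is absolutely continuous. Consider finitely many functions $h(z,z')=\int\alpha(x,z)\beta(x,z')\,\nu(dx)$, with $\alpha,\beta$ bounded Borel functions and $\nu$ a probability measure. For every $\eta>0$ there is a simple bijection $\tau$ such that, for each $h$,
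\[
\Bigl|\int h(z,\tau(z))\,dz-\iint h(z,z')\,K^1(z,dz')\,dz\Bigr|<\eta,
\]
and the same holds with $(\tau^{-1},K^0)$ in place of $(\tau,K^1)$.
\end{lemma}

\begin{proof}
Let $I_1,\ldots,I_{2^k}$ be the dyadic intervals of length $2^{-k}$, and put $\gamma_{ij}^w=\int_{I_i}K^w(z,I_j)\,dz$. Mixing each kernel with a small multiple of the uniform kernel changes the integrals arbitrarily little. We may therefore assume that every $\gamma_{ij}^w$ is positive.

Fix $\epsilon\in(0,1)$ and an integer $M$. All intervals below are half-open. Cut each $I_j$ into $M$ equal intervals, and cut the initial fraction $\epsilon$ of each of these into $2^k$ equal parts. Let $B_{ij}\subset I_j$ be the union of the $i$th parts. The portion of $I_i$ outside all these sets has measure $(1-\epsilon)2^{-k}$. For each $w$, split it into finite unions of intervals $E_{ij}^w$, $j=1,\ldots,2^k$, of measure $(1-\epsilon)\gamma_{ij}^w$.

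Let $\tau$ map $E_{ij}^1$ onto $B_{ij}$ and $B_{ij}$ onto $E_{ij}^0$, in each case increasingly and with constant slope. This is a simple bijection, and $\tau^{-1}$ maps $E_{ij}^0$ onto $B_{ij}$. By symmetry, it suffices to treat $\tau$.

Let $\alpha_k(x,\cdot)$ and $\beta_k(x,\cdot)$ be the step functions formed from averages over the $I_j$. For each $x$,
\[
\int\alpha(x,z)\beta(x,\tau(z))\,dz=\sum_{i,j}\gamma_{ij}^1\avg_{I_i}\alpha(x,\cdot)\avg_{B_{ij}}\beta(x,\cdot)+O\bigl(\epsilon+\|\alpha(x,\cdot)-\alpha_k(x,\cdot)\|_{L_1}\bigr),
\]
with a constant that depends only on the bounds for $\alpha$ and $\beta$. As $M\to\infty$, the average over $B_{ij}$ tends to the average over $I_j$. This is clear for uniformly continuous functions. It extends to integrable ones because $\one_{B_{ij}}/|B_{ij}|\le4^k/\epsilon$ for all $M$. The sum therefore tends to $\iint\alpha_k(x,z)\beta_k(x,z')K^1(z,dz')\,dz$.

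As $k\to\infty$, the dyadic averages converge almost everywhere. Both marginals of $K^1(z,dz')\,dz$ are absolutely continuous, so the last integral tends to $\iint\alpha(x,z)\beta(x,z')K^1(z,dz')\,dz$. By bounded convergence, both limits persist after integration over $x$. Choose $k$ large, then $\epsilon$ small, and then $M$ large.
\end{proof}

\begin{lemma}\label{lem:bias}
Suppose Assumptions~\ref{as:model} and~\ref{as:edit} hold. Fix a path and bounded learners. Then $\E\varphi=\theta$ and
\[
|\E(\hat\varphi+\hat D)-\theta|\le2Tab,\qquad \|\hat\varphi-\varphi\|\lesssim a+b+\lambda,\qquad \|\hat D\|\lesssim\lambda.
\]
\end{lemma}

\begin{proof}
By (ii) for $s<\ell$, and by (i) for $s=\ell$,
\begin{equation}\label{eq:mart}
\E[m_{s+1}\mid S,\oR_s]=m_s\quad\text{on }\{A_s=1\}.
\end{equation}
For any bounded weights $\hat\Lambda_s$ that vanish when $A_s=0$, the variable
\[
\varphi^\circ=\sum_{s=1}^\ell(\hat\Lambda_{s-1}-\hat\Lambda_s)m_s+\hat\Lambda_\ell Y=A_0m_1+\sum_{s=1}^\ell\hat\Lambda_s(m_{s+1}-m_s)
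\]
therefore has mean $\theta$. In particular, $\E\varphi=\theta$.

View $m_s$ as a function of the prefix through the true features, and let $e_s=\hat m_s-m_s$. Edits leave $m_s$ unchanged, so
\[
\hat\varphi+\hat D=\varphi^\circ+\sum_{s=1}^\ell\bigl\{\hat\Lambda_{s-1}e_s(\oR_s^{\,w_s})-\hat\Lambda_se_s(\oR_s)\bigr\}.
\]
Taking expectations and using \eqref{eq:riesz} with $h=e_s$ gives
\[
\E(\hat\varphi+\hat D)-\theta=\sum_{s=1}^\ell\E\bigl[(\hat\Lambda_{s-1}-\Lambda_{s-1})\,e_s(\oR_s^{\,w_s})\bigr]-\sum_{s=1}^\ell\E\bigl[(\hat\Lambda_s-\Lambda_s)\,e_s(\oR_s)\bigr].
\]
The first integrand vanishes unless $A_{s-1}=1$. The second vanishes unless $A_s=1$, in which case $\oR_s=\oR_s^{\,w_s}$. By the Cauchy--Schwarz inequality, each expectation is at most $ab$ in absolute value.

Finally, $\|\varphi^\circ-\varphi\|\lesssim a$ and $\hat\varphi-\varphi^\circ=\sum_s(\hat\Lambda_{s-1}-\hat\Lambda_s)e_s(\oR_s)$, with $\|A_{s-1}e_s(\oR_s)\|\le b+\lambda$. This proves the second bound. The third follows from the definition of $\lambda$.
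\end{proof}

\end{document}
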